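\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{How Packed Is It, Simply?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The congestion of a set of segments is the largest ratio between the length of the segments inside a square and the radius of that square. Har-Peled and Zhou showed that, for $n$ segments in the plane, a randomized algorithm can $42$-approximate this quantity in near-linear time. We give a short proof of their theorem. The new algorithm is deterministic and runs in $O(n\log n)$ time. It builds one compressed quadtree, and computes conflict lists only on every $k$th level of it. The construction of this tree is the only outside result we use.
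\end{abstract}

\section{Introduction}

Driemel, Har-Peled and Wenk \cite{DHW12} call a curve \emph{$c$-packed} if no ball of radius $r$ contains more than $cr$ of its length. They showed that the Fr\'echet distance between such curves can be approximated in near-linear time when $c$ is small. To tell whether an input benefits from this, one would like to estimate the least such $c$, the \emph{congestion}, about as quickly.

\paragraph*{Squares or disks.}
Like \cite{GSW20,HZ25}, we measure congestion with axis-parallel squares. The same proof gives the same guarantee for disks, see Remark~\ref{rem:disks}.

\paragraph*{Previous work.}
Gudmundsson, Sha and Wong \cite{GSW20} used a well-separated pair decomposition to find $O(n)$ candidate squares, one of which has congestion within a factor $6+\varepsilon$ of the maximum. Evaluating the candidates by range searching takes them $\widetilde O(n^{4/3})$ time.

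The closest work to ours is by Har-Peled and Zhou \cite{HZ25}, who obtained a $42$-approximation with high probability. The running time is $O(n\log^3 n)$ in the main theorem of their arXiv version, and $O(n\log^2 n)$ in the abstract. They start from the candidates of \cite{GSW20}, and align them with the cells of $O(\log n)$ randomly scaled and shifted quadtrees. In each tree they add up the short segments, and estimate the number of long segments in a cell by random sampling.

A preprint of Aghamolaei et al.\ \cite{AKGM20} announces a $(4+\varepsilon)$-approximation in near-linear time, using a pair decomposition, classes of directions, and multi-level range searching. Its step for measuring the length inside the candidates is only sketched, and we could not verify it. For the related low-density parameter $\phi$, Gudmundsson, Huang and Wong \cite{GHW22} get a $3$-approximation in $O(n\log n+\phi n)$ time, by pushing segments down a compressed quadtree.

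\paragraph*{The challenge.}
The difficulty lies in the segments that are long compared to the cells they cross. Finding, for every tiny cell, which of them pass through it resembles Hopcroft's problem on point--line incidences, as noted in \cite{GSW20,HZ25}. If $\lambda$ is the largest number of long segments meeting one cell, then listing them for all cells can take $\Theta(\lambda n)$ time, and $\lambda$ can be as large as $n$.

\paragraph*{Our result.}
We compute a $42$-approximation deterministically, in $O(n\log n)$ time (Theorem~\ref{thm:main}). This implies the theorem of \cite{HZ25}, with either of the two running times.

\paragraph*{Sketch of algorithm.}
Store each segment at the (at most four) quadtree cells of its own size that it meets. Any square is covered by four cells of about its size. Inside such a cell, the segments stored below it are accounted for by a subtree sum, and those stored above it by $\lambda$. So it remains to estimate $\lambda$.

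Arrange that each node stores at most one segment. The list of long segments then grows by at most one with every step down the tree. Hence, inspecting every $k$th level determines $\lambda$ up to an additive error of less than $k$. For a suitable offset, these levels contain only $O(n/k)$ nodes, and each costs $O(\lambda+k)$ time. When $k$ is proportional to $\lambda$, the total is linear.

\paragraph*{Highlight.}
We take from \cite{HZ25} the division into long and short segments, their registration in a quadtree, the subtree sums, and the use of $\lambda$ as a proxy computed from top-down lists. Two things are different. First, we compare the tree directly with an arbitrary square (Lemma~\ref{lem:sandwich}). This removes the pair decomposition, the geometric lemmas of \cite{GSW20}, and the family of random quadtrees. Second, skipping levels (Lemma~\ref{lem:skip}) removes the sampling and its tail bounds. Choosing the cheapest residue class of levels is the classical shifting trick \cite{HM85,Bak94}.

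\paragraph*{Paper organization.}
Section~\ref{sec:prelims} fixes the notation. Section~\ref{sec:tree} builds the tree and bounds the congestion by two of its parameters. Section~\ref{sec:load} approximates the harder of the two, and Section~\ref{sec:main} derives the theorem. Section~\ref{sec:concl} has some closing comments.

\section{Preliminaries}\label{sec:prelims}

\subsection{Standard tools}

The model of computation is that of \cite{Har11,HZ25}: a real RAM with the floor, logarithm and bit operations used to manipulate quadtree cells in constant time. See \cite{BCHR26} for a discussion of this assumption.

\begin{definition}
The \emph{radius} of a square is half its sidelength. A \emph{canonical square} is a set of the form $[iw,(i+1)w)\times[jw,(j+1)w)$, where $w=2^t$ and $i,j,t\in\mathbb Z$.
\end{definition}

Two canonical squares are either disjoint or nested. A closed axis-parallel square of sidelength at most $w=2^t$ meets at most four canonical squares of sidelength $w$.

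\begin{fact}[Compressed quadtrees {\cite[Lemma 2.11]{Har11}}]\label{fact:qt}
Given $m$ canonical squares inside $[0,1)^2$, one can build, deterministically and in $O(m\log m)$ time, a compressed quadtree having all of them as cells. This is a rooted tree of $O(m)$ distinct canonical squares, its \emph{cells}, in which ancestry coincides with containment. The smallest canonical square containing two given cells is again a cell.
\end{fact}

\subsection{Congestion}

\begin{definition}
Let $\|s\|$ denote the length of a segment $s$. The \emph{congestion} of a set $S$ of segments in the plane is
\[
  c(S)=\sup_{\square}\ \frac{1}{\operatorname{radius}(\square)}\sum_{s\in S}\|s\cap\square\|,
\]
where $\square$ ranges over all closed axis-parallel squares of positive radius.
\end{definition}

We discard segments of length zero, and assume that some segment remains. Translating and scaling does not change $c(S)$, so we also assume that all segments lie in $[0,1/2]^2$.

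\section{The algorithm: Long and short in a single tree}\label{sec:tree}

\subsection{Registering the segments}

For each $s\in S$, let $w$ be the power of two with $\|s\|\le w<2\|s\|$. \emph{Register} $s$ at every canonical square of sidelength $w$ that it meets. There are at most four such squares. They are disjoint, they cover $s$, they lie in $[0,1)^2$, and their radius is smaller than $\|s\|$.

Apply Fact~\ref{fact:qt} to these squares, and store each segment at the nodes where it is registered. If a node receives $t>1$ segments, replace it by a path of $t$ nodes, all with the same cell, that store one segment each. The original children hang from the bottom of this path. The result is a tree $T$ with $N=O(n)$ nodes, built in $O(n\log n)$ time.

For a node $v$, let $\square_v$ be its cell, let $r_v$ be the radius of $\square_v$, and let $s_v$ be the segment stored at $v$ (the empty set if there is none). Every node counts as its own ancestor and descendant. Since the squares of one segment are disjoint and cover it, the \emph{pieces} $s_v\cap\square_v$ partition each segment of $S$, and no segment is stored twice on a path from the root.

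\begin{definition}
For a node $v$ of $T$, let
\[
  \Delta_v=\sum_{u\text{ descendant of }v}\|s_u\cap\square_u\|
  \qquad\text{and}\qquad
  L(v)=\{\,s_u \mid u\text{ ancestor of }v,\ s_u\cap\square_v\neq\emptyset\,\}.
\]
The \emph{short congestion} of $T$ is $\mu=\max_v\Delta_v/r_v$, and the \emph{load} of $T$ is $\lambda=\max_v|L(v)|$.
\end{definition}

The numbers $\Delta_v$ are subtree sums, so one bottom-up pass computes $\mu$ in $O(n)$ time.

\subsection{From the tree to congestion, and back}

\begin{lemma}\label{lem:sandwich}
We have $\max(\mu,\lambda/2)\le c(S)\le 8\mu+8\sqrt2\,\lambda$.
\end{lemma}

\begin{proof}
Fix a node $v$. The pieces counted by $\Delta_v$ lie in $\square_v$, so $\Delta_v\le c(S)\,r_v$. Every $s\in L(v)$ is longer than $r_v$ and meets $\square_v$. It therefore has a subsegment of length $r_v$ that meets $\square_v$, and this subsegment lies in the concentric square of radius $2r_v$. Hence $|L(v)|\,r_v\le c(S)\cdot 2r_v$. This proves the first inequality.

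For the second, let $\square$ be any closed axis-parallel square, of radius $R$, and let $r$ be the power of two with $R\le r<2R$. At most four canonical squares of radius $r$ meet $\square$. Let $Q$ be one of them. A piece $s_u\cap\square_u$ can meet $Q\cap\square$ only in one of the following two cases.
\begin{itemize}
\item \emph{Short: $\square_u\subseteq Q$.} By Fact~\ref{fact:qt}, the smallest canonical square containing all such cells is itself a cell, and it lies in $Q$. So all such nodes $u$ descend from a single node $v$ with $r_v\le r$. Their pieces have total length at most $\Delta_v\le\mu r\le 2\mu R$.

\item \emph{Long: $\square_u\supsetneq Q$.} These cells are nested, so their nodes lie on one path from the root. Let $v$ be the lowest of them. If $s_u$ meets $Q$ then it meets $\square_v$, and so $s_u\in L(v)$. Thus at most $\lambda$ of these pieces meet $Q$. Each has length at most $\operatorname{diam}(\square)=2\sqrt2\,R$ inside $\square$.
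\end{itemize}
Summing over the choices of $Q$, the length of $S$ inside $\square$ is at most $4(2\mu+2\sqrt2\,\lambda)R$.
\end{proof}

\section{Approximating the load by skipping levels}\label{sec:load}

\subsection{An additive approximation}

\begin{lemma}\label{lem:skip}
Given an integer $k$ with $1\le k\le N$, one can compute, in $O(N+N\lambda/k)$ time, a number $\ell_k$ such that $\ell_k\le\lambda\le\ell_k+k-1$.
\end{lemma}

\begin{proof}
Group the nodes of $T$ into $k$ classes by their depth modulo $k$, where depth is the number of edges to the root. \emph{Mark} the root and the nodes of a smallest class. This takes $O(N)$ time and marks at most $1+N/k\le 2N/k$ nodes. Every node has a marked ancestor at most $k-1$ edges above it. Let $\ell_k$ be the maximum of $|L(v)|$ over the marked nodes $v$.

If $u$ is an ancestor of $v$, then $\square_v\subseteq\square_u$, and therefore
\begin{equation}\label{eq:step}
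  L(v)\ \subseteq\ L(u)\ \cup\ \{\,s_x \mid x\neq u \text{ is on the path from $u$ to $v$}\,\}.
\end{equation}
Taking $u$ to be the nearest marked ancestor of $v$ gives $|L(v)|\le\ell_k+k-1$ for every $v$. Hence $\ell_k\le\lambda\le\ell_k+k-1$.

To compute $\ell_k$, we build the lists of the marked nodes from the top down. The list of the root takes constant time. From any other marked node $v$, walk up at most $k$ edges to the next marked node $u$. The right side of \eqref{eq:step} has at most $\lambda+k$ segments, and $L(v)$ consists of exactly those that meet $\square_v$. The total time is $O\bigl((N/k)(\lambda+k)\bigr)$.
\end{proof}

\subsection{Searching for the right step}

\begin{lemma}\label{lem:load}
One can compute, in $O(n\log n)$ time, a number $\ell$ such that $\ell\le\lambda\le\frac32\ell$.
\end{lemma}

\begin{proof}
Start with $k$ equal to the largest power of two not exceeding $N$. Compute $\ell_k$ by Lemma~\ref{lem:skip}. If $\ell_k\ge2(k-1)$, return $\ell=\ell_k$. Otherwise halve $k$ and repeat. The process stops at $k=1$ at the latest, and when it stops we have $\ell\le\lambda\le\ell+k-1\le\frac32\ell$.

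Every round that is executed has $\lambda<6k$. In the first round, $\lambda\le N<2k$. In a later round, the test failed for $2k$, so $\lambda\le\ell_{2k}+2k-1<3(2k-1)$. Thus each of the $O(\log n)$ rounds takes $O(N)=O(n)$ time.
\end{proof}

\section{Approximating the congestion}\label{sec:main}

\begin{theorem}\label{thm:main}
Given a set $S$ of $n$ segments in the plane, a deterministic algorithm computes, in $O(n\log n)$ time, a number $\zeta$ such that $\zeta\le c(S)\le42\,\zeta$.
\end{theorem}

\begin{proof}
Build $T$, compute $\mu$, and compute $\ell$ by Lemma~\ref{lem:load}. Return $\zeta=\max(\mu,\ell/2)$. By Lemma~\ref{lem:sandwich},
\[
  \zeta\ \le\ c(S)\ \le\ 8\mu+12\sqrt2\,\ell\ \le\ (8+24\sqrt2)\,\zeta\ \le\ 42\,\zeta. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:disks}
Let $c^\circ$ be the congestion measured with disks. In the first part of the proof of Lemma~\ref{lem:sandwich}, use the disks concentric with $\square_v$ of radii $\sqrt2\,r_v$ and $(1+\sqrt2)r_v$. This gives $\mu\le\sqrt2\,c^\circ$ and $\lambda\le(1+\sqrt2)c^\circ$. In the second part, replace $\square$ by a disk of radius $R$, whose diameter is $2R$, to get $c^\circ\le8\mu+8\lambda$. So $\max\bigl(\mu/\sqrt2,\ \ell/(1+\sqrt2)\bigr)$ approximates $c^\circ$ within a factor of $12+20\sqrt2<42$.
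\end{remark}

\section{Conclusions}\label{sec:concl}

The theorem of Har-Peled and Zhou follows from covering a square by four cells and applying the pigeonhole principle to the depths in one tree. The argument extends to any fixed dimension $d$. The upper bound of Lemma~\ref{lem:sandwich} becomes $2^{d+1}(\mu+\sqrt d\,\lambda)$, and the running time remains $O(n\log n)$.

We chose the parameters for brevity, and the constant is easy to lower. Fix an integer $\alpha\ge1$, and register $s$ at the squares of sidelength $w$ with $\|s\|\le\alpha w<2\|s\|$. As in \cite{HZ25}, each segment of $L(v)$ then has length at least $\alpha r_v$ in the concentric square of radius $(1+\alpha)r_v$, so $\lambda\le(1+1/\alpha)\,c(S)$. The upper bound of Lemma~\ref{lem:sandwich} is unaffected. Stopping the search when $\ell_k\ge\alpha(k-1)$ and returning $\max\bigl(\mu,\frac{\alpha}{1+\alpha}\ell\bigr)$ gives the ratio $8+8\sqrt2\,(1+1/\alpha)^2$, which is below $20$ for $\alpha=40$. It would be interesting to find an equally short argument for a $(1+\varepsilon)$-approximation in near-linear time.

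\end{document}
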